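\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,framed,algorithm,hyperref}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Summary}{\textsc{Summary}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dec}{dec}

\title{Space-Optimal Streaming Algorithms for $\eps$-Kernels and Extent Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in every fixed dimension $d\ge2$, the convex hull of a stream of points can be approximated in asymptotically the same space as when all points are known in advance.

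For insertion-only streams, we give a deterministic algorithm that maintains an $\eps$-kernel in $O(\eps^{-(d-1)/2})$ words. This is optimal, and it removes the $\log\frac1\eps$ factor from the 2008 bound of Zarrabi-Zadeh. An optimal bound was previously known only in the plane. For points in $[\Delta]^d$, we approximate all directional widths to a factor $1\pm\eps$ in $O(\eps^{-(d-1)/2}+\log\Delta)$ \emph{bits}. When $\Delta$ exceeds a constant multiple of $1/\eps$, this many bits are needed even to estimate the diameter with randomization.

For sliding windows, we maintain $\eps$-kernels with $O(\eps^{-(d+1)/2}\log\Delta)$ stored points, and we give a matching lower bound.
\end{abstract}

\section{Introduction}
Geometric data, such as the positions reported by a network of sensors, is often produced in volumes too large to keep. In the \emph{streaming model}, an algorithm reads each point once and must answer questions from a small summary. Many basic questions concern the extent of the data: its diameter, its width, or the smallest ball, cylinder or box that contains it. All of these depend only on the convex hull, so a single approximation of the hull answers them all. The offline size of such an approximation has long been understood. Whether a streaming algorithm can match it has not.

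\paragraph{Extent measures and kernels.}
The \emph{directional width} of a finite set $P\subset\R^d$ along $u\in\R^d$ is
\[w_P(u)=\max_{p\in P}\ip up-\min_{p\in P}\ip up.\]
A subset $Q\subseteq P$ is an \emph{$\eps$-kernel} if $w_Q(u)\ge(1-\eps)w_P(u)$ for all $u$. Kernels were introduced by Agarwal, Har-Peled and Varadarajan~\cite{AHV04} and are the standard coreset for extent and shape-fitting problems. For fixed $d$, every set has an $\eps$-kernel of size $O(\eps^{-(d-1)/2})$, and points on a sphere show that this is best possible~\cite{AHV04,Cha06,YAPV08}.

\paragraph{Kernels and data streams.}
Merge-and-reduce maintains a kernel of $n$ points with an overhead of $\log^dn$~\cite{AHV04}. Chan~\cite{Cha06} removed the dependence on $n$, at the price of doubling the exponent of $1/\eps$. Agarwal and Yu~\cite{AY07} reached the optimal space for $d=2$. Zarrabi-Zadeh~\cite{Zar11} then obtained $O(\eps^{-(d-1)/2}\log\frac1\eps)$ for every $d$. Later work reduced running times~\cite{AC14,Cha18} and allowed deletions~\cite{AN16,Cha16}, but to our knowledge the last logarithm has remained for all $d\ge3$.
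\begin{quote}
Can an $\eps$-kernel be maintained in one pass in space proportional to its offline size?
\end{quote}

\paragraph{Bits and windows.}
These bounds count stored points, and a point of $[\Delta]^d$ occupies $\Theta(\log\Delta)$ bits. Offline, much less is needed: a convex body in the unit ball can be described to accuracy $\eps$ with $O(\eps^{-(d-1)/2})$ bits~\cite{Dud74,Bro76}. A streaming algorithm, however, does not know the position or shape of the hull in advance, and errors from repeated rounding can add up. A further difficulty arises in the \emph{sliding window model}, where only the most recent points count. There, Chan and Sadjad~\cite{CS06}, improving on~\cite{FKZ04}, handled the diameter in every fixed dimension, but the width only in the plane.
\begin{quote}
How many bits are needed to approximate the hull of a stream, and how many points are needed over a sliding window?
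\end{quote}

\subsection{Our Contributions}
We answer these questions up to constant factors with one algorithm, outlined in Figure~\ref{fig:outline}. Throughout, $d\ge2$ is fixed and hidden constants depend only on $d$.

The algorithm builds on the \emph{global encoding} of Cohen-Addad, Wang, Woodruff and Zhou~\cite{CWWZ25}, which was designed for clustering and subspace embeddings and has since been applied to low-rank approximation~\cite{WWXZ26}. Their idea is to store one constant-factor approximation of the whole stream at full precision. Every partial summary is written relative to it, and its error is charged to the whole stream instead of to the part it summarizes. In their setting this shortens the description of each stored point. We find that for convex hulls it also reduces the number of stored points.

\begin{figure}[htb]
\begin{framed}
\begin{enumerate}
\item Keep a constant-factor approximation of the whole stream, the \emph{anchor}, as $O(1)$ vectors.
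\item Begin a new \emph{epoch} whenever the distance from the first point doubles. Summarize the current epoch recursively.
\item When an epoch begins, re-encode each recent epoch in coordinates given by the anchor. An epoch of age $j$ is thin in these coordinates and needs only a $2^{-\Omega(j)}$ fraction of the space.
\item At age about $\log\frac1\eps$, flatten the epoch and hand it to an instance of lower dimension.
\end{enumerate}
\end{framed}
\caption{Outline of the algorithm.}\label{fig:outline}
\end{figure}

\paragraph{Optimal kernels.}
Our first result closes the gap between the streaming and offline bounds; Figure~\ref{fig:table} compares it with earlier work.
\begin{theorem}\label{thm:points}
There is a deterministic one-pass algorithm that maintains an $\eps$-kernel of an insertion-only stream of points in $\R^d$ using $O(\eps^{-(d-1)/2})$ words.
\end{theorem}
The bound does not depend on the length of the stream or the spread of the points.

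\begin{figure}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}\hline
Streaming algorithm & Stored points\\\hline\hline
Merge-and-reduce~\cite{AHV04} & $O(\eps^{-(d-1)/2}\log^dn)$\\\hline
Chan~\cite{Cha06} & $O(\eps^{-(d-1)}\log^{d-1}\frac1\eps)$\\\hline
Agarwal and Yu~\cite{AY07} & $O(\eps^{-(d-3/2)})$\\\hline
Zarrabi-Zadeh~\cite{Zar11} & $O(\eps^{-(d-1)/2}\log\frac1\eps)$\\\hline\hline
Theorem~\ref{thm:points} (this work) & $O(\eps^{-(d-1)/2})$\\\hline
Offline lower bound & $\Omega(\eps^{-(d-1)/2})$\\\hline
\end{tabular}
\caption{Space for $\eps$-kernels on insertion-only streams of $n$ points.}\label{fig:table}
\end{figure}

\paragraph{Optimal bit complexity.}
If the summary need not consist of input points, a constant number of bits can take the place of each kernel point.
\begin{theorem}\label{thm:bits}
There is a deterministic one-pass algorithm that, on an insertion-only stream $P\subseteq[\Delta]^d$, uses $O(\eps^{-(d-1)/2}+\log\Delta)$ bits in total and can at any time list a set $\tilde P$ with
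\[(1-\eps)w_P(u)\le w_{\tilde P}(u)\le(1+\eps)w_P(u)\qquad\text{for all }u\in\R^d.\]
Conversely, if $\eps\le\frac1{30}$ and $\Delta\ge16\sqrt d/\eps$, then every one-pass algorithm that estimates the diameter to a factor $1\pm\eps$ with probability $\frac23$ uses $\Omega(\eps^{-(d-1)/2}+\log\Delta)$ bits.
\end{theorem}
By comparison, the points kept by~\cite{Zar11} occupy $O(\eps^{-(d-1)/2}\log\frac1\eps\log\Delta)$ bits.

Both summaries determine, up to a factor $1\pm O(\eps)$, every measure of the hull that is monotone, translation invariant and homogeneous of constant degree (Fact~\ref{fact:homothet}). Examples are the diameter, the width, the volume, and the size of the smallest enclosing ball, cylinder or box.

\paragraph{Sliding windows.}
The same construction gives a tight bound when points expire.
\begin{theorem}\label{thm:window}
There is a deterministic one-pass algorithm for streams in $[\Delta]^d$ that uses $O(\eps^{-(d+1)/2}\log\Delta)$ words and, at any time and for any $W$, outputs an $\eps$-kernel of the last $W$ points.

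Conversely, let $\eps\le\frac1{30}$, $\Delta\ge256d/\eps^2$ and $W\ge C\eps^{-(d+1)/2}\log\Delta$ for a large enough constant $C$. Then every deterministic algorithm that reports $\eps$-kernels of the last $W$ points from among its stored points must store $\Omega(\eps^{-(d+1)/2}\log\Delta)$ points.
\end{theorem}
This gives the width and all the measures above in every dimension, with the same power of $1/\eps$ that~\cite{CS06} obtained for the diameter alone. Generic reductions to online coresets~\cite{BDM20} would lose additional logarithmic factors.

Our improvements concern space only. The update time is polynomial in $1/\eps$ (and in $\log\Delta$ in the bit model), and we have not tried to match the faster algorithms of~\cite{AC14,Cha18}.

\subsection{Technical Overview}
\paragraph{Where the logarithm comes from.}
If the points are known to fill a fixed box, an optimal kernel is easy to maintain. One fixes $O(\eps^{-(d-1)/2})$ tests and keeps the best point for each. The trouble is that the box changes. Recomputing the kernel after every change adds an error each time, and in a direction where the data has stopped growing these errors never shrink.

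Chan~\cite{Cha06} divides the stream into epochs in which the distance from the first point doubles. He observes that points more than $\log\frac1\eps$ epochs old can be projected onto a hyperplane, where they form an instance of lower dimension. Zarrabi-Zadeh~\cite{Zar11} keeps an optimal-size kernel for each of the $\log\frac1\eps$ recent epochs. We use both of these ideas. The remaining logarithm arises because each recent epoch is approximated relative to its \emph{own} extent.

\paragraph{Global encoding.}
We measure the error of each epoch against the whole stream instead. In coordinates supplied by the anchor, all points lie in a unit cube, and an epoch of age $j$ lies in a slab of thickness $O(2^{-j})$. It is known that bodies of small volume have smaller approximations~\cite{AM23}. We prove a simple streaming version, in which the slab needs $O(2^{-j/4}\eta^{-(d-1)/2})$ tests for accuracy $\eta$.

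We therefore re-encode an epoch each time its age increases, with accuracy $\eta\approx\eps/j^2$ at age $j$. Both series then converge: the total error is $\sum_j\eps/j^2=O(\eps)$, and the total size is $\sum_j2^{-j/4}(j^2/\eps)^{(d-1)/2}=O(\eps^{-(d-1)/2})$.

\paragraph{A constant number of bits per test.}
Our tests are paraboloids with centers on a grid. They are a variant of the spheres used by Dudley~\cite{Dud74} and by Bronshteyn and Ivanov~\cite{BI75}, and later for kernels in~\cite{Cha06,YAPV08}. We show that the rounded best \emph{score} of each test already determines the hull, so the points attaining the scores can be discarded. Rounding commutes with taking maxima, so insertions cause no drift. Along a grid line the scores form a convex function minus a fixed quadratic, so their second differences cost $O(1)$ bits on average.

All coordinates are derived from the anchor, never from earlier rounded summaries. As a result, only $O(1)$ numbers are stored at full precision, and their lengths do not grow over time.

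\subsection{Preliminaries}
We write $[\Delta]=\{1,\dots,\Delta\}$ with $\Delta\ge2$, and assume that $1/\eps\ge2$ is an integer. A \emph{word} holds a real number or a timestamp. In the bit model all working memory is counted. The \emph{length} of a rational vector is the number of bits in its numerators and denominators; $O(1)$ arithmetic operations increase length by at most a constant factor.

For a finite set $P$, let
\[h_P(u)=\max_{p\in P}\ip up,\qquad \rho_P(u)=\max_{p\in P}|\ip up|,\qquad\rho_\emptyset(u)=0.\]
Thus $w_P(u)=h_P(u)+h_P(-u)$, and $\rho_P(u)\le w_P(u)$ if $0\in P$. Since $h_{P\cup P'}=\max(h_P,h_{P'})$, errors do not add across the parts of a union.
\begin{fact}\label{fact:union}
If $|h_{\tilde P_i}(u)-h_{P_i}(u)|\le e$ for every $i$, then $|h_{\bigcup_i\tilde P_i}(u)-h_{\bigcup_iP_i}(u)|\le e$.
\end{fact}
A convex body $K$ of dimension at most $d$ with centroid $o$ satisfies $w_K(u)\le(d+1)h_{K-o}(u)$ by a classical inequality of Minkowski and Radon. Comparing support functions gives the following.
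\begin{fact}\label{fact:homothet}
Let $K=\conv P$ have centroid $o$. If $|h_{\tilde P}-h_P|\le\gamma w_P$ everywhere and $(d+1)\gamma<1$, then
\[(1-(d+1)\gamma)(K-o)\subseteq\conv\tilde P-o\subseteq(1+(d+1)\gamma)(K-o).\]
\end{fact}
For nonzero $v\in\R^r$, let $i(v)$ be the first index with $|v_{i(v)}|=\|v\|_\infty$, and define
\[c_v(x)=\frac{x_{i(v)}}{v_{i(v)}},\qquad\pi_v(x)=x-c_v(x)\,v.\]
The map $\pi_v$ projects along $v$ onto the hyperplane $H_{i(v)}$, where $H_i=\{x:x_i=0\}$. We identify each $H_i$ with $\R^{r-1}$. Only $r$ such hyperplanes exist, however many different vectors $v$ occur.

\section{Kernels in the Streaming Model}
In this section we prove Theorem~\ref{thm:points} and the upper bound of Theorem~\ref{thm:bits} together. Each data structure has two modes. In \emph{point mode} it outputs a subset of its input, and each point may carry $O(1)$ words of attached data. In \emph{bit mode} it lists a set of rational points one at a time, and this set may be much larger than the memory.

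\subsection{Efficient Encoding in a Box}\label{sec:table}
We begin with points in a known box that may be thin in its first coordinate. Fix $D\ge2$, $\eta\in(0,\frac12]$ and $\sigma\in[\sqrt\eta,1]$. In bit mode, $\eta$ and $\sigma$ are rationals of length $O(\log\frac1\eta)$. Let $\sigma_1=\sigma$ and $\sigma_2=\dots=\sigma_D=1$, and define
\[\cB_\sigma=\prod_{b=1}^D[-\sigma_b^2,\sigma_b^2],\qquad M_{ab}=\Big\lceil\sqrt{\sigma_a\sigma_b/\eta}\,\Big\rceil\quad(a\ne b).\]
A \emph{test} is a triple $\omega=(a,\xi,g)$, where $a\in[D]$, $\xi\in\{\pm1\}$, and $g_b\in\frac1{M_{ab}}\Z\cap[-2,2]$ for each $b\ne a$. The \emph{score} of a point $z$ is
\[T_\omega(z)=\xi z_a-\sum_{b\ne a}\sigma_a\sigma_b\Big(\frac{z_b}{\sigma_b^2}-g_b\Big)^2.\]
On $\cB_\sigma$ we have $|T_\omega|\le9D$. Since $\sigma_a\sigma_b\ge\sqrt\eta$, we also have
\[\eta^{-1/4}\le M_{ab}\le2\sqrt{\sigma_a\sigma_b/\eta}.\]
For every $a$, some $b\ne a$ has $\sigma_a\sigma_b=\sigma$. Hence there are $O(\sqrt\sigma\,\eta^{-(D-1)/2})$ tests.

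We first show that comparing scores is enough to compare points in any direction.
\begin{lemma}\label{lem:test}
For every $z\in\cB_\sigma$ and $u\ne0$ there is a test $\omega=(a,\xi,g)$ such that, for all $z'\in\R^D$,
\[\ip u{z-z'}\le|u_a|\,\big(T_\omega(z)-T_\omega(z')+D\eta\big).\]
\end{lemma}
\begin{proof}
Choose $a$ to maximize $\sigma_a|u_a|$. Scale $u$ so that $|u_a|=1$, and let $\xi=u_a$. For $b\ne a$ put
\[g_b^*=\frac{z_b}{\sigma_b^2}+\frac{\sigma_bu_b}{2\sigma_a}\in\Big[-\frac32,\frac32\Big].\]
Choose a grid value $g_b=g^*_b+e_b$ with $|e_b|\le1/M_{ab}$, so that $\sigma_a\sigma_be_b^2\le\eta$. With $t_b=(z_b'-z_b)/\sigma_b^2$, expanding the squares gives
\[\sigma_a\sigma_b\Big[\Big(\frac{z'_b}{\sigma_b^2}-g_b\Big)^2-\Big(\frac{z_b}{\sigma_b^2}-g_b\Big)^2\Big]=\sigma_a\sigma_b(t_b^2-2t_be_b)-u_b(z_b'-z_b).\]
Since $t_b^2-2t_be_b\ge-e_b^2$, the right side is at least $-\eta-u_b(z_b'-z_b)$. Summing over $b\ne a$ yields $T_\omega(z')-T_\omega(z)\le\ip u{z'-z}+D\eta$.
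\end{proof}

We now turn the tests into a streaming data structure, which we call a \emph{$(\sigma,\eta)$-table}.
\begin{lemma}\label{lem:table}
Given a nonempty stream $Z\subset\cB_\sigma$, a $(\sigma,\eta)$-table outputs a nonempty set $\tilde Z\subset\cB_\sigma$ with
\[|h_{\tilde Z}(u)-h_Z(u)|\le2D\eta\|u\|_1\qquad\text{for all }u.\]
It occupies $O(\sqrt\sigma\,\eta^{-(D-1)/2})$ words in point mode, and $O(\sqrt\sigma\,\eta^{-(D-1)/2})$ bits in bit mode. In bit mode the listed points have length $O(\log\frac1\eta)$, and listing them or inserting a point of length $L$ takes $O(L+\log\frac1\eta)$ additional bits.
\end{lemma}
\begin{proof}
\emph{Point mode.} For each test keep a point of $Z$ of maximum score. Apply Lemma~\ref{lem:test} to a point $z\in Z$ that is extreme in direction $u$, and let $z'$ be the point kept for the resulting test. Then $\ip u{z'}\ge h_Z(u)-D\eta\|u\|_1$.

\emph{Bit mode.} Store only the integers
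\[\Phi(\omega)=\lceil\varphi(\omega)/\eta\rceil,\qquad\text{where }\varphi(\omega)=\max_{z\in Z}T_\omega(z).\]
Inserting $z$ replaces $\Phi(\omega)$ by $\max(\Phi(\omega),\lceil T_\omega(z)/\eta\rceil)$, which maintains this value exactly. Let $G=\lceil6D/\eta\rceil$. The output $\tilde Z$ consists of all $z\in\cB_\sigma$ such that every $z_b/\sigma_b^2$ lies in $\frac1G\Z$ and
\[T_\omega(z)\le\eta(\Phi(\omega)+1)\qquad\text{for every test }\omega.\]

On $\cB_\sigma$, each score is $6$-Lipschitz in each variable $z_b/\sigma_b^2$. Rounding a point of $Z$ to this lattice therefore changes its scores by at most $\eta$, and so produces a point of $\tilde Z$. Hence $h_{\tilde Z}(u)\ge h_Z(u)-\eta\|u\|_1$. Conversely, let $z\in\tilde Z$, take $\omega$ from Lemma~\ref{lem:test}, and let $z'\in Z$ attain $\varphi(\omega)$. Then $T_\omega(z)-T_\omega(z')\le2\eta$, so $\ip uz\le h_Z(u)+(D+2)\eta\|u\|_1$.

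It remains to encode $\Phi$. For each $(a,\xi)$, choose one $b\ne a$ and partition the tests into lines on which only $g_b$ varies. Write $\kappa=\sigma_a\sigma_b$ and $M=M_{ab}$, so that a line has $4M+1$ tests and $\kappa\le\eta M^2$. On a line, $\varphi+\kappa g_b^2$ is a maximum of affine functions of $g_b$ with slopes in $[-2\kappa,2\kappa]$. Its second differences are thus nonnegative and sum to at most $4\kappa/M$. The second differences of $\kappa g_b^2$ sum to at most $8\kappa/M$. So the absolute second differences of $\varphi/\eta$ sum to at most $12\kappa/(\eta M)\le12M$.

Rounding changes each second difference by less than $2$, so the corresponding sum for $\Phi$ is at most $20M$. We write the second differences of $\Phi$ in signed unary, in $O(M)$ bits. We write the first two values on the line in binary, in $O(\log\frac1\eta)=O(\eta^{-1/4})=O(M)$ bits. The total is $O(1)$ bits per test.

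The values can be decoded in order with $O(\log\frac1\eta)$ extra bits. An insertion makes one scan and writes the new encoding to a second buffer, which is counted in the size of the table. To list $\tilde Z$, we enumerate the lattice and make one scan for each lattice point.
\end{proof}

\subsection{The Global Anchor}
Next we maintain a constant-factor approximation of the whole stream. The doubling argument below follows Chan~\cite{Cha06}.
\begin{lemma}\label{lem:anchor}
Let $\Lambda=7^r$. For a stream $X\subset\R^r$, one can maintain a set $S$ of $O(1)$ vectors, the \emph{anchor}, with
\[\rho_X(u)/\Lambda\le\rho_S(u)\le\Lambda\rho_X(u)\qquad\text{for all }u.\]
The algorithm uses $O(1)$ words, or $O(L)$ bits if the inputs have length at most $L$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Keep a vector $v$, initially $0$, and one anchor for each hyperplane $H_i$. Ignore zero inputs. When $x$ arrives with $\|x\|_\infty\le2\|v\|_\infty$, insert $\pi_v(x)$ into the anchor for $H_{i(v)}$. Otherwise insert $\pi_x(v)$ into the anchor for $H_{i(x)}$ and set $v\gets x$. Let $S$ consist of $v$ and the $r$ smaller anchors.

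Fix $u$, and let $\mu$ be the largest value of $|\ip u{x'}|$ over all projected vectors $x'$ inserted so far. Each of them is an input minus a multiple of another input, with coefficient at most $2$ in absolute value. Thus $\mu\le3\rho_X(u)$, and by induction $\rho_S(u)\le3\cdot7^{r-1}\rho_X(u)$.

Induction also gives $\mu\le7^{r-1}\rho_S(u)$. Successive values $v_t,v_{t+1}$ of $v$ satisfy $|\ip u{v_t}|\le\frac12|\ip u{v_{t+1}}|+\mu$. The last of them belongs to $S$, so $|\ip u{v_t}|\le\rho_S(u)+2\mu$ for all $t$. Every other input $x$ then satisfies
\[|\ip ux|\le2(\rho_S(u)+2\mu)+\mu\le7^r\rho_S(u).\]
Lengths grow by a constant factor at each of the $r$ levels.
\end{proof}

The anchor supplies coordinates that are valid for all earlier points and for their approximations.
\begin{lemma}\label{lem:frame}
Let $v\ne0$ be a vector of largest $\ell_\infty$ norm in $X$. With $O(1)$ arithmetic operations on $S$ and $v$, one can compute $b_1,\dots,b_{r-1}\in\R^r$ such that:
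\begin{enumerate}
\item $|\ip u{b_l}|\le4\Lambda^2\rho_X(u)$ for all $u$ and $l$.
\item If $|\ip ux|\le2\rho_X(u)$ for all $u$, then $x=c_v(x)v+\sum_l\zeta_lb_l$ with all $|\zeta_l|\le1$, and $\zeta$ is found by solving a linear system.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the bases of the span of $\pi_v(S)$ that are contained in $\pi_v(S)$, choose one of maximum volume. By Cramer's rule, every element of $\pi_v(S)$ has coefficients in $[-1,1]$ in this basis. Multiply the basis by $2\Lambda$, and pad it with zero vectors, whose coefficients we set to $0$.

Each $x'\in S$ has $|x'_{i(v)}|\le\Lambda\|v\|_\infty$, so $|c_v(x')|\le\Lambda$ and $|\ip u{\pi_v(x')}|\le2\Lambda\rho_X(u)$. This proves the first claim. In the second claim, $|\ip ux|\le2\Lambda\rho_S(u)$ for all $u$, so $x\in2\Lambda\conv(S\cup-S)$ by separation. Applying the linear map $\pi_v$ gives the bound on $\zeta$.
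\end{proof}

\subsection{The Streaming Algorithm}
For the recursion we allow some coordinates to be bounded in advance. An \emph{$(r,s)$-stream} is a stream $P$ of points $(x,y)\in\R^r\times[-1,1]^s$. Let $X$ be the set of its $x$-parts. For a direction $u=(u',u'')\in\R^r\times\R^s$, define the \emph{scale}
\[N_P(u)=\rho_X(u')+\|u''\|_1,\]
which never decreases as points arrive.

\begin{theorem}\label{thm:general}
Let $D=r+s\ge1$. There is a deterministic algorithm $\Summary(r,s,\eps)$ that, on a nonempty $(r,s)$-stream $P$, outputs a nonempty set $\tilde P\subset\R^r\times[-1,1]^s$ with
\[|h_{\tilde P}(u)-h_P(u)|\le\eps N_P(u)\qquad\text{for all }u.\]
In point mode, $\tilde P\subseteq P$ and the algorithm uses $O(\eps^{-(D-1)/2})$ words. In bit mode, on inputs of length at most $L$, it uses $O(\eps^{-(D-1)/2}+L+\log\frac1\eps)$ bits and lists points of length $O(L+\log\frac1\eps)$.
\end{theorem}

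An empty structure outputs the empty set. We prove the theorem by induction on $r$. If $D=1$, we keep the smallest and the largest point. If $r=0$ and $D\ge2$, we use a $(1,\frac\eps{2D})$-table. From now on let $r\ge1$ and $D\ge2$, and assume the theorem for $r-1$. Set
\[\delta=\frac\eps{10},\quad J=\Big\lfloor\log_2\frac1\delta\Big\rfloor,\quad\Gamma=4r\Lambda^2,\quad\eta_j=\frac\delta{8D\Gamma j^2},\quad\theta_j=2^{-\lfloor j/2\rfloor}.\]
Then $\delta\le2^{-J}<2\delta$. For $1\le j\le J$ we have $\theta_j^2\ge2^{-j}\ge\eta_j$, so $(\theta_j,\eta_j)$-tables are defined.

Algorithm~\ref{alg:main} keeps an anchor for $X$, a \emph{pivot} $v$, \emph{buckets} $B_0,\dots,B_J$ and \emph{archives} $\cA_1,\dots,\cA_r$. A new epoch begins whenever the pivot changes. Each component has a decoded set $\dec(\cdot)$, defined as follows.
\begin{itemize}
\item $B_0$ is an instance of $\Summary(r-1,s+1,\delta/10)$ for the current epoch. It receives $(x,y)$ as $(\pi_v(x),(c_v(x)/2,y))$. We decode it by inverting this linear bijection.
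\item For $j\ge1$, $B_j$ is a $(\theta_j,\eta_j)$-table for the epoch of age $j$. With $b_l$ and $\zeta$ from Lemma~\ref{lem:frame}, it receives $q=(x,y)$ as $z(q)=(c_v(x)/3,\zeta,y)$. We decode it by the linear map
\[F(z_1,\zeta,y)=\Big(3z_1v+\sum_l\zeta_lb_l,\ y\Big),\]
which satisfies $F(z(q))=q$. All tables share the same $F$.
\item $\cA_i$ is an instance of $\Summary(r-1,s,\delta)$ on $H_i\times[-1,1]^s$. In bit mode, its decoded set is its output. In point mode, each projected point carries the point it came from, and we decode to those original points.
\end{itemize}

\begin{algorithm}[htb]
\caption{$\Summary(r,s,\eps)$ for $r\ge1$ and $r+s\ge2$}\label{alg:main}
\begin{algorithmic}[1]
\State $v\gets0$; the anchor, buckets and archives are empty
\For{each arriving point $(x,y)$}
\If{$x=0$}
\State Insert $(0,y)$ into $\cA_1$ and go to the next point
\EndIf
\State Insert $x$ into the anchor
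\If{$\|x\|_\infty>2\|v\|_\infty$}\Comment{Old buckets are decoded with the old $v$ and $F$}
\State $v\gets x$; compute the new $F$ from the anchor
\State Insert $(\pi_v(\tilde x),\tilde y)$ into $\cA_{i(v)}$ for each $(\tilde x,\tilde y)\in\dec(B_J)$\label{line:archive}
\For{$j=J,J-1,\dots,1$}
\State Replace $B_j$ by a new table, and insert $z(q)$ for each $q\in\dec(B_{j-1})$
\EndFor
\State Replace $B_0$ by an empty instance
\EndIf
\State Insert $(\pi_v(x),(c_v(x)/2,y))$ into $B_0$
\EndFor
\State \textbf{Output on request:} $\tilde P=\bigcup_j\dec(B_j)\cup\bigcup_i\dec(\cA_i)$
\end{algorithmic}
\end{algorithm}

Let $v_t$ be the pivot of epoch $t$, and let $E_t$ be the set of points with $x\ne0$ that arrive in it. Points of $E_t$ have $\|x\|_\infty\le2\|v_t\|_\infty$, and $\|v_{t+1}\|_\infty>2\|v_t\|_\infty$. In particular, a new pivot is the largest vector of $X$, as Lemma~\ref{lem:frame} requires.

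We first show that old epochs fit into their thin boxes and that re-encoding errors stay bounded.
\begin{lemma}\label{lem:buckets}
Every point inserted into a bucket or an archive lies in the domain of that structure. During epoch $t$, for $0\le j\le\min(J,t-1)$ and all $u$,
\begin{equation}\label{eq:bucket}
|h_{\dec(B_j)}(u)-h_{E_{t-j}}(u)|\le\Big(\frac12+\sum_{l=1}^j\frac1{4l^2}\Big)\delta N_P(u)\le\delta N_P(u).
\end{equation}
Moreover, every $\tilde x$ in Line~\ref{line:archive} satisfies $|c_v(\tilde x)|\le3\delta$ and $|\ip{u'}{\tilde x}|\le2\rho_X(u')$ for all $u'$.
\end{lemma}
\begin{proof}
Consider $B_0$ first. Points of the current epoch have $|c_v(x)|\le2$, so they form an $(r-1,s+1)$-stream. In the coordinates of $B_0$, the direction $u$ becomes $(u'|_{H_{i(v)}},(2\ip{u'}v,u''))$. Its scale there is
\[\max_{(x,y)\in E_t}|\ip{u'}{\pi_v(x)}|+2|\ip{u'}v|+\|u''\|_1\le5N_P(u).\]
As $B_0$ has accuracy $\delta/10$, this gives~\eqref{eq:bucket} for $j=0$.

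For $j\ge1$ we use induction on $t$. The tables change only when an epoch begins, and $N_P$ never decreases. So consider the start of epoch $t$, with $v=v_t$ already counted in $X$. Let $1\le j\le J+1$, and let $q=(\tilde x,\tilde y)$ be decoded from the old bucket $B_{j-1}$, which represents $E_{t-j}$. No decoding map changes the last $s$ coordinates, so $\tilde y\in[-1,1]^s$. Applying~\eqref{eq:bucket} to the directions $\pm(u',0)$ gives
\[|\ip{u'}{\tilde x}|\le\max_{(x,y)\in E_{t-j}}|\ip{u'}x|+\delta\rho_X(u')\le2\rho_X(u').\]
Take $u'$ to be the $i(v)$-th unit vector, for which $\rho_X(u')=\|v\|_\infty$. The first inequality then gives
\begin{equation}\label{eq:thin}
|c_v(\tilde x)|\le\frac{2\|v_{t-j}\|_\infty}{\|v_t\|_\infty}+\delta\le2^{1-j}+\delta.
\end{equation}
For $j=J+1$ this is at most $3\delta$, which proves the last claim of the lemma.

For $j\le J$, the bound~\eqref{eq:thin} is at most $3\cdot2^{-j}\le3\theta_j^2$. Lemma~\ref{lem:frame} gives $\|\zeta\|_\infty\le1$, so $z(q)\in\cB_{\theta_j}$. The same lemma gives
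\[\|F^\top u\|_1=3|\ip{u'}v|+\sum_l|\ip{u'}{b_l}|+\|u''\|_1\le\Gamma N_P(u).\]
We have $h_{F(Z)}(u)=h_Z(F^\top u)$ for every set $Z$. By Lemma~\ref{lem:table}, the new table therefore adds an error of at most $2D\eta_j\Gamma N_P(u)=\delta N_P(u)/(4j^2)$. This proves~\eqref{eq:bucket}.
\end{proof}

We next account for the archives. Each archived point is projected only once at this level of the recursion.
\begin{lemma}\label{lem:correct}
The output of Algorithm~\ref{alg:main} satisfies $|h_{\tilde P}(u)-h_P(u)|\le\eps N_P(u)$ for all $u$.
\end{lemma}
\begin{proof}
Write $N=N_P(u)$. Let $O_i$ be the union of the epochs sent to $\cA_i$, including the points with $x=0$ when $i=1$. The sets $O_i$ and the epochs held in buckets together cover $P$. By Fact~\ref{fact:union} and Lemma~\ref{lem:buckets}, it suffices to compare $\dec(\cA_i)$ with $O_i$ for each nonempty $O_i$.

Let $U_i$ be the set of points sent to $\cA_i$ before projection, and let $U_i'$ be the same points after projection. The error has four sources.
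\begin{enumerate}
\item By~\eqref{eq:bucket} and Fact~\ref{fact:union}, $|h_{U_i}(u)-h_{O_i}(u)|\le\delta N$.
\item Projection moves a point by $c_v(\tilde x)v$, where $v\in X$ and $|c_v(\tilde x)|\le3\delta$. Hence $|h_{U'_i}(u)-h_{U_i}(u)|\le3\delta N$.
\item The scale of $U_i'$ in direction $u$ is at most $(2+3\delta)\rho_X(u')+\|u''\|_1\le3N$. So the archive, which has accuracy $\delta$, adds at most $3\delta N$.
\item In point mode, undoing the projection adds at most $3\delta N$.
\end{enumerate}
The total is at most $10\delta N=\eps N$.
\end{proof}

To finish the induction, we bound the space.
\begin{lemma}\label{lem:space}
Algorithm~\ref{alg:main} meets the space and length bounds of Theorem~\ref{thm:general}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:table}, the tables together occupy
\[\sum_{j=1}^JO\Big(\sqrt{\theta_j}\,\eta_j^{-(D-1)/2}\Big)=O(\eps^{-(D-1)/2})\sum_{j\ge1}2^{-j/4}j^{D-1}=O(\eps^{-(D-1)/2})\]
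words in point mode, or bits in bit mode. Holding old and new tables at once costs a constant factor. There are also $r+1$ recursive instances, each of dimension at most $D$ and accuracy $\Omega(\eps)$. The anchor, the pivot and $F$ take $O(1)$ words. Each level of the recursion attaches $O(1)$ words to a point. This proves the bound in point mode.

In bit mode, the anchor, the pivot and $F$ are computed from input points alone, so they have length $O(L)$. A point decoded from a table is the image under $F$ of a lattice point, so it has length $O(L+\log\frac1\eps)$, however often its epoch has been re-encoded. The inputs of $B_0$ have length $O(L)$, so by induction its decoded points also have length $O(L+\log\frac1\eps)$. The inputs of the archives therefore have length $O(L+\log\frac1\eps)$, and induction bounds their space and their outputs. Decoded sets are never stored: each point is listed, inserted and discarded. This needs $O(1)$ counters and vectors per level of the recursion.
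\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:space} prove Theorem~\ref{thm:general}, and our first two upper bounds follow.
\begin{proof}[Proof of Theorem~\ref{thm:points} and the upper bound of Theorem~\ref{thm:bits}]
Store the first point, translate it to the origin, and run $\Summary(d,0,\eps/2)$. Then $N_P(u)=\rho_P(u)\le w_P(u)$, so $|h_{\tilde P}(u)-h_P(u)|\le\frac\eps2w_P(u)$. Adding the bounds for $u$ and $-u$ gives $|w_{\tilde P}(u)-w_P(u)|\le\eps w_P(u)$. In point mode, $\tilde P\subseteq P$ is thus an $\eps$-kernel. In bit mode we have $L=O(\log\Delta)$, and $\log\frac1\eps=O(\eps^{-(d-1)/2})$ because $d\ge2$.
\end{proof}
The diameter of $\tilde P$ can be found within the same space by listing all pairs of points.

\section{Sliding Windows}
In this section we prove the upper bound of Theorem~\ref{thm:window}. Give every point a timestamp, and let $P^\tau$ be the set of points of $P$ with timestamp at least $\tau$. We first approximate all the sets $P^\tau$ at once, with error measured against the whole of $P$.

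\begin{lemma}\label{lem:stamps}
A variant of $\Summary(r,s,\eps)$ uses $O(\eps^{-(D+1)/2})$ words and outputs $\tilde P\subseteq P$ with the following property. Whenever $P^\tau$ is nonempty, so is $\tilde P^\tau$, and $h_{\tilde P^\tau}(u)\ge h_{P^\tau}(u)-\eps N_P(u)$ for all $u$. The timestamps may arrive in any order.
\end{lemma}
\begin{proof}
We use point mode, let derived points inherit their timestamps, and change the two base structures.

For each test $\omega$ and each value of $\lceil T_\omega(z)/\eta\rceil$, a table now keeps the newest point with that value. Since $|T_\omega|\le9D$, the table grows by a factor $O(1/\eta)$. Let $z$ be extreme in $Z^\tau$ in direction $u$, and take $\omega$ from Lemma~\ref{lem:test}. The table holds a point $z'$ at least as new as $z$ with $T_\omega(z')\ge T_\omega(z)-\eta$. So the error bound of Lemma~\ref{lem:table} holds for every $Z^\tau$.

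For $D=1$, let $\gamma$ be the largest power of two not exceeding $\eps N_P(1)$. Keep the newest point in each interval $[k\gamma,(k+1)\gamma)$, $k\in\Z$, or just the newest point while $N_P(1)=0$. As $\gamma$ grows, intervals only merge, so this can be maintained exactly. It stores $O(1/\eps)$ points and has error at most $\gamma|u|\le\eps N_P(u)$.

Algorithm~\ref{alg:main} is unchanged. Each bucket decodes to a subset of its epoch, so~\eqref{eq:thin} holds and all insertions remain valid. Now fix $\tau$. Each error term in Lemmas~\ref{lem:buckets} and~\ref{lem:correct} comes from a table, a recursive instance, or the displacement of a single point. Each of these bounds holds, with the same multiple of $N_P(u)$, for the points with timestamp at least $\tau$. Hence the total error is again at most $\eps N_P(u)$. The tables occupy $\sum_jO(2^{-j/4}(j^2/\eps)^{(D+1)/2})=O(\eps^{-(D+1)/2})$ words, and the recursion is bounded as before.
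\end{proof}

We now run this algorithm from a few starting times, chosen as in the smooth histograms of Braverman and Ostrovsky~\cite{BO07}. For a set $A$ of affine dimension $k$, let $V(A)$ be the largest $k$-dimensional volume of a simplex with vertices in $A$, with $V(A)=1$ if $k=0$.

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:window}]
Let $\eps'=\eps/(20d^2)$. We keep starting times $1=\tau_1<\dots<\tau_m$, where $\tau_m$ is the current time. For each $i$, we run Lemma~\ref{lem:stamps} with parameters $(d,0,\eps')$ on $P_i=P^{\tau_i}$, translated so that its first point is the origin. Call the output $Q_i$. Its error on every suffix of $P_i$ is at most $\eps'w_{P_i}(u)$. By Fact~\ref{fact:homothet}, $Q_i$ has the same affine dimension as $P_i$, and $V(P_i)/2\le V(Q_i)\le V(P_i)$.

Each arrival adds a new starting time. We then repeatedly delete any $\tau_i$ with $1<i<m$ for which $Q_{i-1}$ and $Q_{i+1}$ have the same dimension and $V(Q_{i-1})\le2V(Q_{i+1})$.

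\emph{Space.} After the deletions, going from $i-1$ to $i+1$ either lowers the dimension or divides $V$ by more than $2$. The dimension never increases with $i$. For subsets of $[\Delta]^d$ we have $1/d!\le V\le(\sqrt d\Delta)^d$. Hence $m=O(\log\Delta)$.

\emph{Correctness.} When $\tau_i$ is deleted, the sets $A=P_{i-1}\supseteq B=P_{i+1}$ have the same dimension and $V(A)\le4V(B)$. With respect to a largest simplex of $B$, every point of $A$ has barycentric coordinates in $[-4,4]$. Therefore $w_A\le8d\,w_B$. If a set $Y$ of points arrives later, then $A$ and $B\cup Y$ share a point, so
\[w_{A\cup Y}\le w_A+w_{B\cup Y}\le(8d+1)\,w_{B\cup Y}.\]
Thus at all times, adjacent starting times satisfy $\tau_{i+1}=\tau_i+1$ or $w_{P_i}\le(8d+1)w_{P_{i+1}}$.

Given a window $P^\tau$, take the largest $i$ with $\tau_i\le\tau$ and output $Q_i^\tau$. If $\tau=\tau_i$, then $P^\tau=P_i$. Otherwise $\tau_i<\tau<\tau_{i+1}$, so $P_{i+1}\subseteq P^\tau$. In both cases $w_{P_i}\le(8d+1)w_{P^\tau}$. The output therefore loses at most $2\eps'(8d+1)w_{P^\tau}(u)\le\eps\,w_{P^\tau}(u)$ of the width in any direction $u$.
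\end{proof}

\section{Lower Bounds}
We finish with the two lower bounds, which follow from standard packing arguments. In \textsc{Augmented Index}, Alice holds $K$ bits and sends one message. Bob holds an index $k$ and the first $k-1$ bits, and must output the $k$-th bit. Success probability $\frac23$ requires $\Omega(K)$ bits of communication~\cite{MNSW98}.

Let $\eps\le\frac1{30}$. Fix unit vectors $u_1,\dots,u_K$, with $K=\Theta(\eps^{-(d-1)/2})$, such that $\|u_k-u_l\|_2^2\ge30\eps$ for $k\ne l$. We place the origin at a central grid point and round every point below to the grid, which moves it by at most $\sqrt d$. Let $R=\Delta/8$.

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:bits}]
Alice inserts the origin, and inserts $Ru_l$ for each $l$ whose bit is $1$. She sends the memory state to Bob, who inserts $-2Ru_k$. Before rounding, the diameter is $3R$ if bit $k$ is $1$. Otherwise it is at most $(3-10\eps)R$, because
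\[\|2u_k+u_l\|_2=\sqrt{9-2\|u_k-u_l\|_2^2}\le3-10\eps\qquad(l\ne k)\]
and all other distances are at most $2R$. Rounding changes the diameter by at most $2\sqrt d\le\eps R$. A correct estimate is thus at least $(3-4\eps)R$ in the first case and at most $(3-6\eps)R$ in the second. So the memory has $\Omega(K)$ bits.

For the other term, let $m=\lfloor\log_{10}\Delta\rfloor$ and give Alice bits $a_1,\dots,a_m$. She inserts the point of $[\Delta]^d$ with first coordinate $1+\sum_{l\le m}a_l10^{m-l}$ and all other coordinates $1$. Bob inserts the point defined in the same way by the terms with $l<k$. The diameter is at least $10^{m-k}$ if $a_k=1$, and at most $10^{m-k}/9$ otherwise. So the memory has $\Omega(\log\Delta)$ bits.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:window}]
Let $R_j=(1-15\eps)^jR$ for all $j\ge0$ with $R_j\ge2\sqrt d/\eps$. Since $\Delta\ge256d/\eps^2$, there are $\Theta(\eps^{-1}\log\Delta)$ such radii. Shell $j$ consists of the points $R_ju_1,\dots,R_ju_K$. The stream presents the shells from largest to smallest, followed by copies of the origin.

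Because $W$ is at least the number of shell points, for each $j$ there is a time, after all shells have arrived, at which the window begins exactly with shell $j$. In direction $u_k$, the point $R_ju_k$ then exceeds every other point of the window by at least $15\eps R_j-2\sqrt d\ge14\eps R_j$. The width in this direction is at most $3R_j$. So every $\eps$-kernel of this window contains all of shell $j$.

No shell point appears twice in the stream. Hence all $\Omega(K\eps^{-1}\log\Delta)$ of them must be in memory when the last shell has arrived.
\end{proof}

\begin{thebibliography}{CWWZ25}
\small
\bibitem[AC14]{AC14} S.~Arya and T.~M. Chan. Better $\eps$-dependencies for offline approximate nearest neighbor search, Euclidean minimum spanning trees, and $\eps$-kernels. SoCG, 2014.
\bibitem[AHV04]{AHV04} P.~K. Agarwal, S.~Har-Peled, and K.~R. Varadarajan. Approximating extent measures of points. \emph{J. ACM}, 2004.
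\bibitem[AM23]{AM23} S.~Arya and D.~M. Mount. Optimal volume-sensitive bounds for polytope approximation. SoCG, 2023.
\bibitem[AN16]{AN16} A.~Andoni and H.~L. Nguyen. Width of points in the streaming model. \emph{ACM Trans. Algorithms}, 2016.
\bibitem[AY07]{AY07} P.~K. Agarwal and H.~Yu. A space-optimal data-stream algorithm for coresets in the plane. SoCG, 2007.
\bibitem[BDM+20]{BDM20} V.~Braverman, P.~Drineas, C.~Musco, C.~Musco, J.~Upadhyay, D.~P. Woodruff, and S.~Zhou. Near optimal linear algebra in the online and sliding window models. FOCS, 2020.
\bibitem[BI75]{BI75} E.~M. Bronshteyn and L.~D. Ivanov. The approximation of convex sets by polyhedra. \emph{Siberian Math. J.}, 1975.
\bibitem[BO07]{BO07} V.~Braverman and R.~Ostrovsky. Smooth histograms for sliding windows. FOCS, 2007.
\bibitem[Bro76]{Bro76} E.~M. Bronshtein. $\eps$-entropy of convex sets and functions. \emph{Siberian Math. J.}, 1976.
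\bibitem[Cha06]{Cha06} T.~M. Chan. Faster core-set constructions and data-stream algorithms in fixed dimensions. \emph{Comput. Geom.}, 2006.
\bibitem[Cha16]{Cha16} T.~M. Chan. Dynamic streaming algorithms for $\eps$-kernels. SoCG, 2016.
\bibitem[Cha18]{Cha18} T.~M. Chan. Applications of Chebyshev polynomials to low-dimensional computational geometry. \emph{J. Comput. Geom.}, 2018.
\bibitem[CS06]{CS06} T.~M. Chan and B.~S. Sadjad. Geometric optimization problems over sliding windows. \emph{Int. J. Comput. Geom. Appl.}, 2006.
\bibitem[CWWZ25]{CWWZ25} V.~Cohen-Addad, L.~Wang, D.~P. Woodruff, and S.~Zhou. Fast, space-optimal streaming algorithms for clustering and subspace embeddings. arXiv, April 2025.
\bibitem[Dud74]{Dud74} R.~M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{J. Approx. Theory}, 1974.
\bibitem[FKZ04]{FKZ04} J.~Feigenbaum, S.~Kannan, and J.~Zhang. Computing diameter in the streaming and sliding-window models. \emph{Algorithmica}, 2004.
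\bibitem[MNSW98]{MNSW98} P.~B. Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson. On data structures and asymmetric communication complexity. \emph{J. Comput. Syst. Sci.}, 1998.
\bibitem[WWXZ26]{WWXZ26} L.~Wang, D.~P. Woodruff, S.~Xie, and S.~Zhou. Space-optimal streaming algorithms via efficient encodings. arXiv:2611.40650, 2026.
\bibitem[YAPV08]{YAPV08} H.~Yu, P.~K. Agarwal, R.~Poreddy, and K.~R. Varadarajan. Practical methods for shape fitting and kinetic data structures using coresets. \emph{Algorithmica}, 2008.
\bibitem[Zar11]{Zar11} H.~Zarrabi-Zadeh. An almost space-optimal streaming algorithm for coresets in fixed dimensions. \emph{Algorithmica}, 2011. Preliminary version in ESA 2008.
\end{thebibliography}

\end{document}
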